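# Approximation schemes of arbitrary order for glasses in finite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a hierarchy of approximations that give the replicated free energy of a glass, in any dimension $d$, from the correlations of the equilibrium liquid. No form is assumed for the cage or for the correlations between replicas. Every level is exact for $d\to\infty$. In addition, level $n$ is exact through order $\rho^n$ in the density, and through order $A^n$ (smooth potentials) or $A^{n/2}$ (hard spheres) in the cage size. The scheme of Mangeat and Zamponi has errors of order $\rho^2$ and $A$. We obtain the second term of the small cage expansion of hard spheres in closed form and check it against an exact solution. We also settle two questions that those authors left open. Their disagreement with the Mézard–Parisi expansion comes from a missing three-body force, and their non-ergodicity factor is not always between 0 and 1. It is negative at wave number $\sqrt d$ even for $d\to\infty$, where we derive the exact expression.

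## I. Introduction

### A. The solution in infinite dimensions

The thermodynamics of a glass follows from the free entropy $\mathcal S_m(A)$ of $m$ replicas held at mean square distance $2dA$ from one another [1]. For hard spheres, and for potentials that vary on a scale $1/d$, this function is known exactly when $d\to\infty$ [2,3]. We take unit diameter, number density $\rho$ and packing fraction $\varphi$. In the limit, $\hat\varphi=2^d\varphi/d$ and $\hat A=d^2A$ are fixed. We use two established facts.

- **(F1)** Mayer diagrams that contain a loop are exponentially small in $d$ [2,4].
- **(F2)** Up to $o(d)$, the remaining functional depends on the cage only through its second moments, and it can be evaluated with a Gaussian. The interaction part of $\mathcal S_m(A)$ is then linear in $\rho$ [3].

For hard spheres the dynamical transition is at $\hat\varphi_{\rm d}=4.8067$, with $\hat A_{\rm d}=0.5766$ [2,5].

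### B. Finite dimensions: state of the art

Mézard and Parisi expanded $\mathcal S_m$ to second order in $A$ for smooth potentials [6]. Parisi and Zamponi obtained the term of order $A^{1/2}$ for hard spheres [7]. Neither truncation reproduces the full $d=\infty$ solution. An expansion in effective many-body potentials, with Gaussian cages, was set up in Ref. [2] and evaluated at the two-body level [2,8]. An expansion for weak overlap between replicas is also available [9].

Mangeat and Zamponi (MZ) [5] gave a scheme that uses the liquid structure and is exact for $d\to\infty$:

$$
\mathcal S_m^{\rm MZ}=\mathcal S_m^0+\frac\rho2\int d\mathbf r\,\Big[(\gamma_{2A}*g^{1/m})^m-g\Big],\tag{1}
$$

$$
\mathcal S_m^0=\mathcal S_{\rm harm}-\beta mF_{\rm liq}(T/m),\qquad 
\mathcal S_{\rm harm}=b\,[\log(2\pi A)+1]+\frac d2\log m,\qquad b=\frac d2(m-1).
$$

Here $\gamma_A$ is the normalized Gaussian of variance $A$ per component, and $g$ is the pair correlation of the liquid at temperature $T/m$. Equation (1) assumes Gaussian cages and a factorized molecular pair correlation, and it drops many-body interactions between replicas.

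Equation (1) is still the reference theory of this kind. Simulations up to $d=13$ follow its trend but differ quantitatively [10], and a recent comparison with mode-coupling theory also calls for corrections to it [11]. To our knowledge, no scheme has restored the three neglected effects while staying exact for $d\to\infty$.

### C. Aim and structure of this paper

We give such a scheme, to any order. The table shows the first order at which each approximation can differ from the exact $\mathcal S_m(A)$ in finite $d$. All four are exact for $d\to\infty$.

| Expansion | MZ | Level 1 | Level 2 | Level $n$ |
|---|---|---|---|---|
| Density | $\rho^2$ | $\rho^2$ | $\rho^3$ | $\rho^{n+1}$ |
| Cage size, smooth potential | $A$ | $A^2$ | $A^3$ | $A^{n+1}$ |
| Cage size, hard spheres | $A$ | $A$ | $A^{3/2}$ | $A^{(n+1)/2}$ |

Section II derives the hierarchy and its accuracy. Section III evaluates the lowest orders and the error of Eq. (1). Section IV treats the complexity, the jamming line and the non-ergodicity factor.

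The derivations are at the usual level of liquid and replica theory. We continue analytically in $m$ and treat series term by term. We assume that the liquid has short-ranged correlations and regular cavity functions. As in Ref. [5], each molecule contains one particle from every replica, so hopping [12] is not included.

## II. Derivation of the equations

We consider $N$ particles with a short-ranged pair potential $v$. For a set $I$ of particles, $V_I$ is the sum of the pair energies inside $I$. We omit the subscript when $I$ is the whole system.

### A. The variational problem

Our only constraint is that $\sum_a|\mathbf x^a-\mathbf x^{\rm cm}|^2$ equals $2bA$ per molecule on average. We impose it with a Lagrange multiplier $1/2\epsilon$, as in Ref. [6], and use

$$
e^{-\sum_a|\mathbf x^a-\mathbf x^{\rm cm}|^2/2\epsilon}=(2\pi\epsilon)^b\,m^{d/2}\int d\mathbf X\prod_{a=1}^m\gamma_\epsilon(\mathbf x^a-\mathbf X).
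$$

At fixed centers $X=\{\mathbf X_i\}$ the replicas decouple, and each one contributes a factor $Z(X)$. We define this factor together with a companion:

$$
Z_I=\int\prod_{i\in I}d\mathbf x_i\,\gamma_\epsilon(\mathbf x_i-\mathbf X_i)\,e^{-\beta V_I(x)},\qquad
\tilde Z_I=\int\prod_{i\in I}d\mathbf x_i\,\gamma_{\epsilon/m}(\mathbf x_i-\mathbf X_i)\,e^{-\beta mV_I(x)}.\tag{2}
$$

The integral $\int dX\,\tilde Z/N!$ is the partition function of the liquid at $T/m$. Setting $\epsilon=Ae^\tau$, we therefore have, without approximation,

$$
\mathcal S_m(A)=\mathcal S_m^0+\mathop{\rm ext}_\tau\Big\{W(Ae^\tau)+b\,(\tau+e^{-\tau}-1)\Big\},\qquad
W(\epsilon)=\frac1N\log\frac{\int dX\,Z^m}{\int dX\,\tilde Z}.\tag{3}
$$

### B. Expansion around the blurred liquid

The normalized weight $\tilde Z$ has a simple meaning. One takes an equilibrium liquid at $T/m$ and moves each particle by an independent Gaussian vector of variance $\epsilon/m$ per component. We call the result the *blurred liquid* and write $\langle\cdot\rangle$ for its average. Its correlation functions are Gaussian convolutions of those of the liquid. Then

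$$
W=N^{-1}\log\langle R\rangle,\qquad R_I=Z_I^m/\tilde Z_I .
$$

The variance $\epsilon/m$ is chosen so that $Z^m$ and $\tilde Z$ have the same saddle-point exponent, which cancels in $R$.

We define connected functions $\psi_B$ by $R_I=\sum_\pi\prod_{B\in\pi}\psi_B$, where $\pi$ runs over the partitions of $I$ into blocks. The first three are

$$
\psi_1=1,\qquad\psi_{12}=R_{12}-1,\qquad\psi_{123}=R_{123}-R_{12}-R_{13}-R_{23}+2 .
$$

The function $\psi_B$ vanishes when $B$ splits into two groups that do not interact. We give each block a weight $\lambda^{|B|-1}$ and expand:

$$
W(\epsilon;\lambda)=\frac1N\log\Big\langle\sum_\pi\prod_{B\in\pi}\lambda^{|B|-1}\psi_B\Big\rangle=\sum_{k\ge1}\lambda^kw_k(\epsilon).\tag{4}
$$

At $\lambda=1$ this is the exact $W$.

### C. The final set of equations

We insert Eq. (4) in Eq. (3), solve for $\tau$ in powers of $\lambda$, and call $s_k(A)$ the coefficient of $\lambda^k$. **Level $n$** of the hierarchy is

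$$
\mathcal S_m^{(n)}(A)=\mathcal S_m^0+\sum_{k=1}^ns_k(A).\tag{5}
$$

The truncation must come after the extremum over $\tau$. Truncating $W$ first would spoil the limit $d\to\infty$.

Let a dot denote $A\,\partial_A$. At lowest order $\tau=-\lambda\dot w_1/b$, and the first two terms are

$$
s_1=w_1=\frac\rho2\int d\mathbf r\left[\frac{\gamma_{2A/m}*g}{\gamma_{2A/m}*e^{-\beta mv}}\,\big(\gamma_{2A}*e^{-\beta v}\big)^m-g\right],\tag{6}
$$

$$
s_2=w_2-\frac{\dot w_1^2}{2b},\qquad
w_2=\frac1N\Big[\Big\langle\sum_{i<j<k}\psi_{ijk}\Big\rangle+\Big\langle{\sum}'\psi_{ij}\psi_{kl}\Big\rangle-\frac12\Big\langle\sum_{i<j}\psi_{ij}\Big\rangle^2\Big].\tag{7}
$$

The primed sum runs over unordered couples of disjoint pairs.

Level 1 needs only $v$, $g$ and radial convolutions, so its cost is comparable to that of Eq. (1). Higher levels are averages of few-body functions over equilibrium liquid configurations with added noise.

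In general, $s_k$ is a sum of terms of the form

$$
b^{1-r}\prod_{j=1}^r(A\partial_A)^{p_j}w_{k_j},\qquad k_1+\dots+k_r=k.\tag{8}
$$

Since $R_I=1$ at $m=1$, every $w_k$ and every $s_k$ is $O(m-1)$. Each level thus returns the exact liquid free energy at $m=1$.

### D. Accuracy

Our main result is the following.

1. At fixed $A$, $s_k=O(\rho^k)$.
2. For a smooth potential, at any liquid density, $s_k=O(A^k)$.
3. For hard spheres, at any liquid density, $s_k=O(A^{k/2})$.
4. For $d\to\infty$, $\mathcal S_m^0+s_1$ is the exact solution and $s_k=o(d)$ for all $k\ge2$.

By Eq. (8), it is enough to establish the first three statements for $w_k$.

*A gas of blocks.* Let $\bar\psi_B(x)$ be the average of $\psi_B$ over the blurring noise at fixed liquid positions $x$. Disjoint blocks have independent noises. The average in Eq. (4) is therefore proportional to

$$
\int dx\,e^{-\beta mV(x)}\sum_\pi\prod_{B\in\pi}\lambda^{|B|-1}\bar\psi_B(x).\tag{9}
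$$

This is a gas of blocks with internal weights $\lambda^{|B|-1}\bar\psi_Be^{-\beta mV_B}$. Particles in different blocks interact through the Mayer function $e^{-\beta mv}-1$.

*Statement 1.* Expand the grand canonical pressure of this gas in Mayer bonds, at particle activity $a$. A connected diagram with $p$ particles carries a factor $a^p\lambda^k$ with $k\le p-1$. The pressure divided by $a$ is thus a power series in $a$ and $\lambda a$. After $a$ is eliminated, $W$ is a power series in $\rho$ and $\lambda\rho$. Hence $w_k=O(\rho^k)$.

*Reduction of statements 2 and 3.* By Eq. (9), $w_k$ is a finite sum of integrals of products of block weights, with $\sum_j(|B_j|-1)=k$. The kernels are liquid cavity functions, truncated between the blocks, together with their canonical-ensemble corrections. They do not depend on $\epsilon$, and by assumption they are integrable in the separations between blocks. It is therefore enough to find the order of

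$$
\|\psi_B\|=\int dX_B\,\tilde Z_B|\psi_B|\;\ge\;\int dx_B\,e^{-\beta mV_B}|\bar\psi_B|,
$$

where one particle of $B$ is held fixed.

*Statement 2.* Expand $\log Z_I$ in connected Feynman graphs. The vertices are $-\beta v(\mathbf X_i-\mathbf X_j)$ and its derivatives. Each propagator gives a factor $\epsilon$ and joins two derivatives that act on the same particle.

A graph with $l$ vertices and $p$ propagators is proportional to $\beta^l\epsilon^p$. In $\log\tilde Z_I$ the same graph is multiplied by $m^{l-p}$. In $\log R_I$ it therefore has coefficient

$$
m-m^{\,l-p}.\tag{10}
$$

This vanishes for trees, which have $p=l-1$, so every surviving graph has $p\ge l$. The function $\psi_B$ collects the products of graphs whose vertices connect all the particles of $B$. Such a product has at least $|B|-1$ vertices, and hence at least $|B|-1$ propagators. Thus $\|\psi_B\|=O(\epsilon^{|B|-1})$ and $w_k=O(\epsilon^k)$.

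*Statement 3.* Measure gaps and overlaps in units of $\sqrt\epsilon$. Let $\delta$ be the distance, in these units, from $X_I$ to the allowed configurations. Both $Z_I^m$ and $\tilde Z_I$ decay as $e^{-m\delta^2/2}$ times powers of $\delta$. So $\psi_B$ grows at most as a power of the overlaps, while $\tilde Z_B$ cuts them off as a Gaussian.

If large gaps separate two parts of $B$, the $R_I$ factorize and $\psi_B$ vanishes, up to Gaussian tails. The integral is thus confined to configurations whose near-contacts connect $B$. Each of these contains a spanning tree, whose $|B|-1$ bond lengths are independent coordinates with a range $O(\sqrt\epsilon)$. Hence $\|\psi_B\|=O(\epsilon^{(|B|-1)/2})$ and $w_k=O(\epsilon^{k/2})$.

*Statement 4.* Each block is a connected cluster of particles. Any Mayer bond in Eq. (9) that is not a bridge therefore lies on a loop, and by (F1) the diagram is negligible. A bridge integrates to the constant $\int(e^{-\beta mv}-1)$, whatever is attached to it. The bridges sum to the second virial term, which does not depend on $\lambda$ and cancels in $W$.

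What remains is an ideal gas of blocks. Its pressure divided by $a$ depends only on $\lambda a$, so $W$ depends only on $\lambda\rho$. It follows that $s_k$ is exactly the term of order $\rho^k$ of $\mathcal S_m-\mathcal S_m^0$, up to exponentially small corrections. By (F2), applied term by term in the density, only $k=1$ contributes at order $d$. We verify the cancellation in $s_2$ explicitly, at order $A$, in Sec. III B.

## III. Connections with previous work

Below, $y=g\,e^{\beta mv}$ is the cavity function of the liquid.

### A. Mézard–Parisi 1999

At order $\epsilon$, the only graph that survives Eq. (10) has one vertex and one propagator. It gives $\psi_{12}=-(m-1)\beta\epsilon\,\Delta v$, so

$$
\mathcal S_m=\mathcal S_m^0-(m-1)\frac{\rho\beta A}2\int d\mathbf r\,g\,\Delta v+O(A^2).\tag{11}
$$

This is the first-order result of Ref. [6], and level 1 already contains it.

### B. Parisi–Zamponi 2005, and the next order

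For hard spheres, statement 3 shows that level 2 contains the whole term of order $A$. We now compute this term. In the hard sphere formulas, $y$ and $y'$ outside a radial integral denote the contact value and slope. The solid angle is $\Omega$. The function $g_3(\mathbf n,\mathbf n')$ is the triplet correlation for two spheres touching a third in the directions $\mathbf n$ and $\mathbf n'$.

Let $\Theta(\zeta)$ be the standard normal distribution function, and $\Theta_2(\zeta,\zeta';c)$ its bivariate version with correlation $c$. Let $\mu_m$ and $\chi_m$ be the mean and variance of the distribution function $\Theta^m$. We define

$$
E_m(c)=\int d\zeta\,d\zeta'\,\big[\Theta_2(\zeta,\zeta';c)^m-\Theta(\zeta)^m\Theta(\zeta')^m\big]-\frac cm .\tag{12}
$$

To expand it, we use $\Theta_2=\Theta\Theta+c\,\Theta'\Theta'+\tfrac12c^2\,\Theta''\Theta''+\dots$, together with

$$
\int\Theta'\Theta^{m-1}=\frac1m,\qquad\mu_m=-m\int\Theta''\Theta^{m-1}=m(m-1)\int\Theta'^2\Theta^{m-2}.
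$$

The term linear in $c$ cancels, and

$$
E_m(c)=\frac{\mu_m^2\,c^2}{2(m-1)}+O(c^3).\tag{13}
$$

Set $\sigma=\sqrt{2\epsilon}$. By the power counting of Sec. II D, only clusters with one or two near-contacts contribute to $W$ through order $\sigma^2$.

*Single contacts.* A relative displacement $\boldsymbol\xi$ changes a gap by $\xi_\parallel+\xi_\perp^2/2$. Hence $Z_{12}=\Theta(\zeta)+O(\sigma^2)$, with $\sigma\zeta=r-1+(d-1)\epsilon$. Following Barker and Henderson [13], we compare the liquid with pair weight $Z_{12}^m$ to hard spheres of diameter

$$
D_m=1+\sqrt{2\epsilon}\,\mu_m-(d-1)\epsilon .
$$

The difference of the two pair weights has zero integral over $r$ and first moment $-\epsilon\chi_m$. At first order it changes the entropy by

$$
-\tfrac12\rho\,\Omega\,\epsilon\,\chi_m\,[(d-1)y+y'].
$$

Because its integral vanishes, higher orders are at most $O(\sigma^3)$.

*Two contacts on one particle.* The two gaps share the displacement of the central particle, so their correlation is $c=\mathbf n\cdot\mathbf n'/2$. Their joint weight is $\Theta_2^m$ instead of $\Theta^m\Theta^m$. This adds

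$$
\rho^2\epsilon\int d\mathbf n\,d\mathbf n'\,g_3\,[E_m(c)+c/m].
$$

The Yvon–Born–Green equation at contact [14] reads $y'=\rho\int d\mathbf n'\,g_3\,\mathbf n\cdot\mathbf n'$. It turns the part containing $c/m$ into $\rho\Omega\epsilon y'/2m$.

*Extremum over $\tau$.* We now put $\epsilon=A$ and add $-\dot w_1^2/2b$. At leading order $\dot w_1=-\rho\Omega y\mu_m\sqrt{2A}/4$. Using $\int d\mathbf n\,d\mathbf n'\,c^2=\Omega^2/4d$, we obtain

$$
\begin{aligned}
\mathcal S_m(A)={}&\mathcal S_{\rm harm}+S_{\rm liq}(\rho;D_m)-\frac{\rho\Omega A}2\Big[(d-1)\chi_m\,y+\Big(\chi_m-\frac1m\Big)y'\Big]\\
&+\rho^2A\int d\mathbf n\,d\mathbf n'\Big[g_3\,E_m(c)-y^2\frac{\mu_m^2c^2}{2(m-1)}\Big]+O(A^{3/2}).
\end{aligned}\tag{14}
$$

Here $S_{\rm liq}(\rho;D)$ is the entropy of the hard sphere liquid of diameter $D$.

The term of order $A^{1/2}$ is that of Ref. [7]. The term of order $A$ holds for all $d$, $m$ and liquid densities. The four-body correlation in Eq. (7) has been absorbed into the equation of state, and the only input beyond $g$ is $g_3$ at contact.

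Equation (14) also tests statement 4. For $d\to\infty$ we have $g_3\to y^2\to1$ and $c\sim d^{-1/2}$, while $\rho^2\Omega^2A\sim d^2$. Each of the two terms in the second line is of order $d$. They cancel by Eq. (13), leaving $O(1)$.

### C. Mangeat–Zamponi 2016

For a smooth potential, the integrand of Eq. (1) is

$$
A\big[\Delta g-(1-1/m)|\nabla g|^2/g\big]+O(A^2).
$$

Subtracting from Eq. (11) and integrating by parts gives

$$
\mathcal S_m-\mathcal S_m^{\rm MZ}=\frac{m-1}m\,\frac{\rho A}2\int d\mathbf r\,\nabla g\cdot\nabla\log y+O(A^2).\tag{15}
$$

This explains the disagreement noted in Ref. [5]. The quantity $\nabla\log y$ is the mean force exerted by third particles. The exact result pairs the total mean force $\nabla\log g$ with the bare force. Equation (1) squares the total mean force, and so counts the indirect force once too often.

At low density the integral in Eq. (15) is $\rho\int q^2\hat f_{\rm M}^3\,d\mathbf q/(2\pi)^d$, where $f_{\rm M}$ is the Mayer function. It is nonzero in general, for example whenever $\hat f_{\rm M}$ has a fixed sign. The error of Eq. (1) thus starts at order $\rho^2A$.

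For hard spheres the same expansion holds away from contact. In the contact layer, with $\sigma=\sqrt{2A}$,

$$
(\gamma_{2A}*g^{1/m})^m\simeq y\,\Theta^m+\sigma y'\,\Theta^{m-1}(\zeta\Theta+\Theta').
$$

Adding the two regions gives, through order $A$,

$$
\begin{aligned}
\mathcal S_m^{\rm MZ}-\mathcal S_m^0={}&\frac{\rho\Omega}2\Big\{y\big[-\sigma\mu_m+(d-1)A(1-\chi_m-\mu_m^2)\big]+Ay'\Big[\frac2m-1-\chi_m-\mu_m^2\Big]\Big\}\\
&-\frac{m-1}m\frac{\rho A}2\int_{r>1}d\mathbf r\,\frac{|\nabla y|^2}y .
\end{aligned}
$$

We compare this with Eq. (14) near $m=1$, where $\mu_m\simeq(m-1)K$ with $K=\int\Theta'^2/\Theta$. For the equilibrium complexity $\Sigma=(\mathcal S_m-m\partial_m\mathcal S_m)_{m=1}$ we find

$$
\Sigma-\Sigma^{\rm MZ}=-\frac{\rho A}2\Big[\Omega y'+\int_{r>1}d\mathbf r\frac{|\nabla y|^2}y\Big]-\rho^2A\int d\mathbf n\,d\mathbf n'\Big[g_3\,\partial_mE_m\big|_{m=1}-\frac{y^2K^2c^2}2\Big]+O(A^{3/2}).\tag{16}
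$$

The first term is the hard sphere version of Eq. (15). The second depends on the angular arrangement of the neighbors, which Eq. (1) ignores.

## IV. Extracting physical quantities

### A. The equilibrium line

For $m\to1$ we have $R_I=1+(m-1)L_I+\dots$, with

$$
L_I=(1+\epsilon\partial_\epsilon-\beta\partial_\beta)\log Z_I .
$$

Products of two nontrivial blocks are $O((m-1)^2)$ and drop out. Level $n$ therefore needs only the liquid correlations of up to $n+1$ particles.

Let $g_{k,A}$ be the $k$-body correlation convolved with $\gamma_A$ in each argument. Then $a_k=-\partial_mw_k|_{m=1}$ is

$$
a_k(A)=-\frac{\rho^k}{(k+1)!}\int d\mathbf X_2\cdots d\mathbf X_{k+1}\;g_{k+1,A}\sum_{I\subseteq\{1,\dots,k+1\}}(-1)^{k+1-|I|}L_I ,
$$

and at level 2

$$
\Sigma(A)=S_{\rm liq}-\frac d2\log(2\pi A)-d+H(A),\qquad H=a_1+a_2+\frac{\dot a_1^2}d .\tag{17}
$$

The cage size solves $\dot H=d/2$. The dynamical transition is where this solution disappears, and the Kauzmann transition is where $\Sigma$ vanishes on it.

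### B. The jamming line, and an exact test

The jamming limit of hard spheres is $m\to0$ with $A=m\alpha$ [2]. After rescaling $\zeta$ by $\sqrt m$, the function $\Theta^m$ becomes $e^{-\zeta^2/2}$ for $\zeta<0$ and 1 otherwise. Hence

$$
\sqrt m\,\mu_m\to-\sqrt{\pi/2},\qquad m\chi_m\to2-\pi/2 .
$$

Likewise $\Theta_2^m\to e^{-\delta^2/2}$, where $\delta$ is the distance to a planar wedge whose normals form an angle $\arccos c$. The measure $d\zeta\,d\zeta'$ is $\sqrt{1-c^2}$ times the area element.

The sector facing the corner contributes $\sqrt{1-c^2}\arccos c$ to the integral in Eq. (12), against $\pi/2$ at $c=0$. Each of the two strips facing an edge gains $\int_0^\infty ct\,e^{-t^2/2}dt=c$. Thus

$$
mE_m(c)\to E_0(c)=c+\sqrt{1-c^2}\,\arccos c-\frac\pi2 .
$$

The entropy of jammed packings is the stationary value over $\alpha$ of

$$
\begin{aligned}
\Sigma_j(\alpha)={}&S_{\rm liq}\big(\rho;1-\sqrt{\pi\alpha}\big)-\frac d2[\log(2\pi\alpha)+1]-\frac{\rho\Omega\alpha}2\Big[(d-1)\Big(2-\frac\pi2\Big)y+\Big(1-\frac\pi2\Big)y'\Big]\\
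&+\rho^2\alpha\int d\mathbf n\,d\mathbf n'\Big[g_3E_0(c)+\frac\pi4y^2c^2\Big]+O(\alpha^{3/2}).
\end{aligned}\tag{18}
$$

Hard rods have no glass transition, but their $W$ can be computed independently, which tests Eq. (18) at all densities. For $\epsilon=m\alpha$ and $m\to0$, $Z^m$ is a Gaussian of variance $\alpha$ in the distance from $X$ to the nearest allowed configuration. That configuration consists of clusters of touching rods. This is Steiner's decomposition for an ordered simplex; see Ref. [15].

A cluster of $l$ rods carries three factors:

- $(2\pi\alpha)^{(l-1)/2}$ from the Gaussian integral;
- $\sqrt l$ from the Jacobian of its center;
- $1/l$, the probability that all its contacts are compressed.

The last factor holds because exactly one cyclic shift of a generic sequence with zero sum has all its proper partial sums positive. With free length $\ell=1/\rho-1$ per rod, the clusters form an ideal gas, and

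$$
S_{\rm liq}+W=\min_a\Big[\ell\sum_{l\ge1}\frac{a^l(2\pi\alpha)^{(l-1)/2}}{\sqrt l}-\log a\Big].
$$

Expanding around $a=1/\ell$ gives

$$
W=\frac{\sqrt{\pi\alpha}}\ell+\Big(\frac{2\pi}{\sqrt3}-2\pi\Big)\frac\alpha{\ell^2}+O(\alpha^{3/2}).\tag{19}
$$

To extract $W$ from Eq. (18), we omit the term $\pi y^2c^2/4$, which came from the extremum over $\tau$. For rods, $\Omega=2$, $\rho y=1/\ell$ and $y'=-y/\ell$. The triplet function equals $y^2$ at $c=-1/2$ and vanishes at $c=1/2$. In units of $\alpha/\ell^2$, the three contributions of order $\alpha$ are

$$
-\frac\pi2,\qquad1-\frac\pi2,\qquad2E_0(-\tfrac12)=-1+\frac{2\pi}{\sqrt3}-\pi .
$$

Their sum is $2\pi/\sqrt3-2\pi$, in agreement with Eq. (19).

### C. The non-ergodicity factor

At $m=1$ the non-ergodicity factor is $f(q)=S_{12}(q)/S(q)$. Here $S$ is the liquid structure factor and $S_{12}$ is its analogue between two replicas. Reference [5] asks whether its approximation obeys $0\le f\le1$.

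We consider hard spheres for $d\to\infty$ at fixed $\kappa=q^2/2d$. For a bond $\mathbf r$ near contact, the phase $t=\mathbf q\cdot\mathbf r$ is then Gaussian with variance $2\kappa$, so

$$
\overline{\cos t}=e^{-\kappa},\qquad\overline{t\sin t}=2\kappa e^{-\kappa},\qquad\overline{t^2\cos t}=2\kappa(1-2\kappa)e^{-\kappa}.\tag{20}
$$

By (F1), $1/S=1-\rho\hat f_{\rm M}\simeq d\hat\varphi e^{-\kappa}$.

Let $z=\gamma_{2A}*g$. Near contact $z=\Theta(\zeta)$, with $\zeta=[d(r-1)+\hat A]/\hat\sigma$ and $\hat\sigma=\sqrt{2\hat A}$. The equation for the cage size is

$$
1=\frac{\rho A}d\int d\mathbf r\,\frac{|\nabla z|^2}z=\hat\varphi\,\frac{\hat\sigma}2\,e^{-\hat\sigma^2/2}\int d\zeta\,e^{\hat\sigma\zeta}\frac{\Theta'^2}\Theta .\tag{21}
$$

#### 1. The MZ expression violates the bound

With $\omega=e^{-Aq^2}$, Ref. [5] gives $S_{12}=\omega+\rho\hat g_{12}$ for $q\ne0$, where

$$
g_{12}(\mathbf x-\mathbf y)=\int d\mathbf X\,d\mathbf Y\,\gamma_A(\mathbf x-\mathbf X)\gamma_A(\mathbf y-\mathbf Y)\frac{(\gamma_A*g)(\mathbf x-\mathbf Y)\,(\gamma_A*g)(\mathbf X-\mathbf y)}{z(\mathbf X-\mathbf Y)} .
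$$

Completing the squares in $\mathbf x$ and $\mathbf y$ gives

$$
\hat g_{12}=\omega\int d\mathbf r\,e^{i\mathbf q\cdot\mathbf r}\,\frac{z(\mathbf r+iA\mathbf q)^2}{z(\mathbf r)}.
$$

The Fourier transforms of $z(\mathbf r+iA\mathbf q)$ and $z(\mathbf r)$ are $\hat g$ and $\omega\hat g$. Hence, in any dimension,

$$
S-S_{12}^{\rm MZ}=\omega(1-\omega)+(1-\omega)^2S-\rho\,\omega\int d\mathbf r\,e^{i\mathbf q\cdot\mathbf r}\frac{[z(\mathbf r+iA\mathbf q)-z(\mathbf r)]^2}{z(\mathbf r)} .
$$

In our limit $Aq^2=2\hat A\kappa/d\to0$, and the square bracket reduces to $iA\mathbf q\cdot\nabla z$. The integrand is quadratic in this quantity, so the tail of $g$ contributes only loop diagrams and can be dropped. Equations (20) and (21) then give

$$
f^{\rm MZ}=1-2\hat A\hat\varphi\,\kappa e^{-\kappa}\big[1+(1-2\kappa)e^{-\kappa}\big].\tag{22}
$$

At the dynamical transition and $q=\sqrt d$,

$$
f^{\rm MZ}=1-\hat A_{\rm d}\hat\varphi_{\rm d}\,e^{-1/2}\simeq-0.68 .
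$$

The bound therefore fails on the physical solution, in the limit where the MZ free energy is exact.

#### 2. The exact expression

The MZ expression misses the collective displacements of the cages, which are the Goldstone modes of the replicated liquid [16]. We now include them.

Take $\sum_ae_a=0$ and $\sum_ae_a^2=1$. A density modulation $\delta\rho_a/\rho=e_a\varrho\cos(\mathbf q\cdot\mathbf x)$ changes the entropy per molecule by $-\varrho^2/[4(S-S_{12})]$. By (F1), we need the second variation of the ideal term and of the two-molecule Mayer term.

Expand the perturbation in normalized orthogonal polynomials of the cage coordinates $\mathbf u_a$ that are invariant under rotations about $\mathbf q$. The constant is absent because $\sum_ae_a=0$. The modes $\mathbf u_a\cdot\hat{\mathbf q}$ and $\mathbf u_a\cdot\mathbf u_b$ couple to the scaled gap of a bond with strength $d^{-1/2}$. All others couple with strength at most $d^{-1}$. A molecule has $O(d)$ bonds, so only the first two have matrix elements of order one.

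As in (F2), their cost can be computed in the Gaussian family

$$
\rho(\bar x)=\rho\int d\mathbf X\prod_a\gamma_{A_a}(\mathbf x^a-\mathbf X-e_a\mathbf U),
$$

$$
\mathbf U=-\hat{\mathbf q}\,\frac\varrho q\sin(\mathbf q\cdot\mathbf X),\qquad A_a=A\,[1+e_a\eta\cos(\mathbf q\cdot\mathbf X)].
$$

Spatially varying cages have been used for other observables in Refs. [17,18]. The effect of $\eta$ on the density is $O(Aq^2\eta)$ and is negligible.

*Ideal term.* At order $d$ it is $\frac d2[\sum_a\log A_a+\log\sum_aA_a^{-1}]$. At $m=1$, its second-order change has spatial average $d\eta^2/8$.

*Mayer term.* Let $\delta$ be the first-order variation, per unit $e_a$, of a bond with midpoint $\mathbf X_c$. Using $\partial_Az=d\,\nu\,\partial_rz$ with $\nu=1-\zeta/\hat\sigma$, we have

$$
\delta z=\frac{\partial_rz}d\,\cos(\mathbf q\cdot\mathbf X_c)\Big[-\frac\varrho\kappa\,t\sin\frac t2+\hat A\eta\,\nu\cos\frac t2\Big].
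$$

At second order, $\prod_az_a$ changes by $\frac12z^m\delta^2\log z$. At $m=1$ this is $\frac12[\delta^2z-(\delta z)^2/z]$. The first part is the variation of the Mayer term of a single liquid, and gives $-d\hat\varphi e^{-\kappa}\varrho^2/4$. The second part follows from Eqs. (20) and (21).

Let $\nu_1$ and $\nu_2$ be the means of $\nu$ and $\nu^2$ with the weight $p(\zeta)\propto e^{\hat\sigma\zeta}\Theta'^2/\Theta$. The total change is

$$
\delta\mathcal S=-\frac d4\left\{\Big[\hat\varphi e^{-\kappa}+\frac{1-(1-2\kappa)e^{-\kappa}}{2\hat A\kappa}\Big]\varrho^2-\nu_1e^{-\kappa}\varrho\,\eta-\frac\Lambda2\eta^2\right\},\qquad
\Lambda=1-\hat A\nu_2\frac{1+e^{-\kappa}}2 .
$$

Eliminating $\eta$ at its stationary point gives

$$
\frac{f}{1-f}=\frac1{\hat\varphi}\left[\frac{e^\kappa-1+2\kappa}{2\hat A\kappa}+\frac{\nu_1^2\,e^{-\kappa}}{2\Lambda}\right].\tag{23}
$$

For $\kappa\to0$ the bracket is the excess longitudinal modulus of the glass, in units of $d\rho T$. Its first term tends to three times the known shear modulus $1/2\hat A$ [19], as the Cauchy relation requires. The second term comes from the change of cage size under compression.

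It remains to show that $\Lambda>0$. With averages taken over $p$,

$$
2\hat A\nu_2=(\hat\sigma-\langle\zeta\rangle)^2+{\rm Var}\,\zeta .
$$

The quantity $1+(\log\Theta)''$ is the variance of a truncated Gaussian, so it is positive. Hence $-(\log p)''=2+(\log\Theta)''>1$, and the Brascamp–Lieb inequality [20] gives ${\rm Var}\,\zeta<1$.

The derivative of $\hat\sigma-\langle\zeta\rangle$ with respect to $\hat\sigma$ is $1-{\rm Var}\,\zeta$, so this quantity increases. It is positive at $\hat\sigma=0$, because $\Theta'^2$ is even and $1/\Theta$ decreases. At the dynamical transition the right side of Eq. (21) is stationary in $\hat\sigma$, which means $\hat\sigma-\langle\zeta\rangle=1/\hat\sigma$.

On the whole glass branch $\hat A\le\hat A_{\rm d}$ we therefore have

$$
\hat A\nu_2<\frac12\Big(1+\frac1{2\hat A_{\rm d}}\Big)<0.94 .
$$

So $\Lambda>0$, and Eq. (23) gives $0<f<1$ for all $\kappa$. At the point where Eq. (22) gives $-0.68$, the first term of Eq. (23) alone implies $f>0.37$.

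## V. Conclusions

Expanding around the blurred liquid gives a replica theory whose accuracy in the density and in the cage size can be raised to any order without losing the $d=\infty$ solution. The three approximations behind Eq. (1) are no longer needed.

The first level, Eq. (6), uses only the pair correlation and removes the leading error for smooth potentials. The second level gives the hard sphere free energy through order $A$, Eq. (14), and its jamming limit, Eq. (18). For $d\to\infty$, Eq. (23) replaces a non-ergodicity factor that is negative at $q\sim\sqrt d$.

These are statements about orders of accuracy. We do not claim that the hierarchy converges, and since glassy states have a finite lifetime in finite $d$ it may be only asymptotic. We have not evaluated the equations numerically, so the size and sign of the shift of $\varphi_{\rm d}$ in $d=3$ remain to be determined. Equation (17) reduces that question to integrals over the pair and triplet correlations of the liquid.
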